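\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\ep{\varepsilon}

\title{How far can strong chemoattraction move a solution of the logistic Keller-Segel system from the Fisher-KPP solution?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chemoattraction system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,\quad x\in\R^N,
\end{cases}
$$
with arbitrary positive constants $\chi,a,b,\lambda,\mu$ and an arbitrary nonnegative, bounded, uniformly continuous initial function. Let $U$ solve the Fisher-KPP equation $U_t=\Delta U+U(a-bU)$ with the same initial function. We prove that
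$$
C^{-1}U(t,x)\le u(t,x)\le C\,U(t,x)\qquad\forall\,t\ge0,\ x\in\R^N,
$$
whenever $u$ is global and bounded, which is always the case if $N\le2$. With no boundedness assumption, we construct a global weak solution which satisfies these inequalities wherever $U$ is below a fixed level, and satisfies them everywhere after integration over balls of fixed radius. Thus attraction of any strength changes the spreading population by at most a constant factor, whatever its initial shape and decay, and singularities cannot form ahead of the Fisher-KPP front. In particular, the parameter restrictions under which Salako, Shen and Xue identified the spreading speed are not needed.
\end{abstract}

\noindent{\bf Key words.} Parabolic-elliptic chemotaxis system, logistic source, Fisher-KPP equation, two-sided estimates, spreading speeds.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B40, 35B45, 35K57, 35Q92, 92C17.

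\section{Introduction}

The subject of this paper is propagation in the Keller-Segel system
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,\quad x\in\R^N,
\end{cases}
\end{equation}
with positive constants $\chi,a,b,\lambda,\mu$. Here $u$ is the density of a population that diffuses, grows logistically, and climbs the gradient of a chemical $v$ with sensitivity $\chi$. The chemical is secreted at rate $\mu$ and decays at rate $\lambda$. Such models go back to \cite{KS}.

The logistic term opposes aggregation. On bounded domains, solutions stay bounded if $(N-2)\chi\mu<Nb$ \cite{TW}; see \cite{HSZ,SS} for global existence in the whole space. Weaker damping may be insufficient: for the variant with $\lambda=0$ in $\R^3$, finite time blow-up occurs when $3b<\chi\mu$ \cite{LWZ}.

For $\chi=0$, the first equation is the Fisher-KPP equation \cite{Fi,KPP},
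\begin{equation}\label{KPP}
U_t=\Delta U+U(a-bU),\quad x\in\R^N.
\end{equation}
Compactly supported initial functions spread with speed $2\sqrt a$ and a logarithmic delay \cite{Br,Du,Ga}. Other initial functions behave quite differently. The logarithmic correction can change size and sign \cite{AGX}, the speed can oscillate \cite{HN}, and the level sets can accelerate \cite{HRq}.

Salako, Shen and Xue \cite{SSX} asked whether chemotaxis changes the spreading speed. For $N=1$ and $b>\chi\mu$, they showed in \cite[Theorem 1.1]{SSX} that compactly supported initial functions spread with speed at least $2\sqrt a$, following an argument of Hamel and Henderson \cite{HH}. They showed that the speed equals $2\sqrt a$ if, in addition,
\begin{equation}\label{H}
\Big(1+\frac12\frac{(\sqrt a-\sqrt\lambda)_+}{\sqrt a+\sqrt\lambda}\Big)\chi\mu\le b,
\end{equation}
and they conjectured that attraction never increases it. Later work has dealt mainly with traveling waves. Henderson \cite{He} proved that weak chemotaxis does not change the minimal wave speed. Stability of waves under weak coupling is studied in \cite{IY,Sh}. Henderson and Rezek \cite{HR} constructed a wave for every $\chi>0$ and observed the speed $2\sqrt a$ numerically. Strong repulsion, in contrast, increases the minimal wave speed \cite{GHT}. The introduction of \cite{Sh} gives a recent survey.

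Our aim is to compare the solutions of \eqref{KS} and \eqref{KPP} themselves, for all parameters and all initial functions.

\subsection{Statement of the main results}

Let $X^+$ be the set of nonnegative, bounded and uniformly continuous functions on $\R^N$. We recall the local theory from \cite[Theorem 1.1]{SS}, to which general $\lambda,\mu$ reduce by scaling.

\begin{prop}
For each $u_0\in X^+$, \eqref{KS} has a unique nonnegative classical solution with $u\in C([0,T_{\max}),X^+)$ and $u(0,\cdot)=u_0$, defined on a maximal interval. If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\|u(t,\cdot)\|_\infty=\infty$.
\end{prop}

In the theorems below, $N\ge1$ and $\chi,a,b,\lambda,\mu>0$ are fixed and arbitrary, and $U$ is the solution of \eqref{KPP} with $U(0,\cdot)=u_0$.

\begin{tm}\label{T1}
For every $M>0$ there is $C\ge1$ with the following properties.
\begin{itemize}
\item[(1)] If $u_0\in X^+$, $T_{\max}=\infty$ and $u\le M$, then
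\begin{equation}\label{main}
C^{-1}U(t,x)\le u(t,x)\le C\,U(t,x)
\end{equation}
for all $t\ge0$ and $x\in\R^N$.
\item[(2)] If $(N-2)\chi\mu<Nb$, in particular if $N\le2$, then for every $u_0\in X^+$ with $u_0\le M$ we have $T_{\max}=\infty$, and \eqref{main} holds for all $t\ge0$ and $x\in\R^N$.
\end{itemize}
\end{tm}

\begin{rk}
For $N=1$, the setting of \cite{SSX}, there is no condition on the parameters. No decay, symmetry or positive lower bound is required of $u_0$, and $C$ depends on $u_0$ only through $M$.
\end{rk}

Since $U$ is bounded, \eqref{main} cannot hold everywhere for an unbounded solution. The next theorem shows that local concentration behind the front is the only obstruction. By a {\it global weak solution} we mean a function $u\ge0$ with $\sup_x\int_0^T\int_{B_1(x)}u^2<\infty$ for all $T$, which satisfies the first equation of \eqref{KS} and the initial condition in the sense of distributions, with $v=\mu(\lambda-\Delta)^{-1}u$.

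\begin{tm}\label{T2}
For every $M>0$ there are $C\ge1$ and $\delta>0$ with the following property. For every $u_0\in X^+$ with $u_0\le M$, there is a global weak solution $u$, equal to the classical solution on $[0,T_{\max})$, such that:
\begin{itemize}
\item[(1)] \eqref{main} holds almost everywhere in $\{(t,x)\,|\,U(t,x)\le\delta\}$;
\item[(2)] for almost every $t>0$ and every ball $B$ of radius $1/\sqrt a$,
$$
C^{-1}\int_BU(t,y)\,dy\le\int_Bu(t,y)\,dy\le C\int_BU(t,y)\,dy.
$$
\end{itemize}
\end{tm}

\begin{rk}
If $T_{\max}<\infty$, it follows that every blow-up point $x$ satisfies $U(T_{\max},x)\ge\delta$.
\end{rk}

We record some consequences for spreading.

\begin{tm}\label{T3}
Suppose that $(N-2)\chi\mu<Nb$, and let $u_0\in X^+\setminus\{0\}$.
\begin{itemize}
\item[(1)] For any sequence $(t_n,x_n)$, $u(t_n,x_n)\to0$ if and only if $U(t_n,x_n)\to0$.
\item[(2)] If $u_0$ has compact support and $r(t)=2\sqrt a\,t-\frac{N+2}{2\sqrt a}\ln t$, then
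$$
\liminf_{t\to\infty}\inf_{|x|\le r(t)}u(t,x)>0,\qquad
\lim_{L\to\infty}\limsup_{t\to\infty}\sup_{|x|\ge r(t)+L}u(t,x)=0.
$$
\item[(3)] Let $N=1$, $0<\kappa<\sqrt a$ and $c_\kappa=\kappa+a/\kappa$. If $u_0(x)/\min\{1,e^{-\kappa x}\}$ lies between two positive constants, then so does $u(t,x)/\min\{1,e^{-\kappa(x-c_\kappa t)}\}$ on $[0,\infty)\times\R$.
\end{itemize}
\end{tm}

\begin{rk}
By (1), the corrections, oscillations and accelerations of \cite{AGX,HN,HRq} occur for \eqref{KS} with the same initial functions. By (2), the spreading speed in \cite[Theorem 1.1]{SSX} is $2\sqrt a$ without $b>\chi\mu$ or \eqref{H}. Part (3) sharpens \cite[Theorem 1.3(1)]{SSX} and removes its parameter restrictions.
\end{rk}

\subsection{Discussions}

System \eqref{KS} has no comparison principle, and for large $\chi$ it is not a small perturbation of \eqref{KPP}. Our proof has three main parts.

First, we average $u$ against a wide Gaussian. Attraction increases this average only through the concave part of the Gaussian. This contribution is absorbed by the damping, however small $b$ is, up to a very small long-range error. So an arithmetic mean of $u$ is almost a subsolution of a Fisher-KPP equation. The same computation with narrow Gaussians shows that $u$ is small wherever its local mass is small. It uses the symmetrization familiar from the weak formulation of Keller-Segel systems \cite{SeSu}.

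Second, a geometric mean of $ue^{-\chi v/2}$ is almost a supersolution wherever it is small. Here we use the logarithmic estimate of Nash \cite{Na} and Moser \cite{Mo}.

Third, the errors must not accumulate in time. We bound them by a negative power of $|\ln U|$, in the spirit of the treatment of nonlocal competition in \cite{BHR}. For general $u_0$ there is no explicit front position around which to build barriers, so we build them from $U$ and $|\nabla U|$ (Lemma \ref{barrier}). This uses a version of Hamilton's gradient estimate \cite{Ha}, and a quantity akin to the shape defect function of \cite{AHR}.

We do not study the limit of $u$ behind the front, which is $a/b$ for $b>2\chi\mu$ by \cite{SSX}, whereas patterns are seen for large $\chi$ in \cite{HR}. We also do not claim uniqueness of the weak solution in Theorem \ref{T2}, or an optimal dependence of $C$ on $\chi$.

Section 2 contains the preliminary lemmas. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

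\section{Preliminary lemmas}

We use $at$, $\sqrt a\,x$, $bu/a$, $\chi v$ as new variables and put $\gamma=\chi\mu/b$, $\nu=\lambda/a$. Then \eqref{KS} is the case $\ep=0$ of
\begin{equation}\label{eq}
u_t=\Delta u-\nabla\cdot(u\nabla v)+u-u^2-\ep u^3,\qquad \Delta v=\nu v-\gamma u.
\end{equation}
We allow $\ep\in[0,1]$ in order to construct weak solutions. Let $G_s(z)=(4\pi s)^{-N/2}e^{-|z|^2/4s}$. Then $v=K*u$, where $K=\gamma\int_0^\infty e^{-\nu s}G_s\,ds$ is integrable and radially decreasing. For some $\alpha\in(0,1]$,
\begin{equation}\label{K}
|\nabla K(z)|\le C|z|^{1-N}e^{-2\alpha|z|}\quad(z\ne0),\qquad K(z)\le Ce^{-2\alpha|z|}\quad(|z|\ge1).
\end{equation}

Fix $M\ge1$ and $u_0\in X^+\setminus\{0\}$ with $u_0\le M$. Unless stated otherwise, $u$ is a global classical solution of \eqref{eq} with initial function $u_0$, bounded on bounded time intervals. It is positive for $t>0$. Positive constants $c,C$ depend only on $N,\gamma,\nu,M$, and {\it not on $\ep$, $u_0$ or $\sup u$}. We write $f\asymp g$ for $cg\le f\le Cg$, and
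$$
[f](t,x)=\int_{B_1(x)}f(t,y)\,dy.
$$

In Sections 2 and 3, $U$ denotes the solution of $U_t=\Delta U+U(1-U)$ with initial function $u_0/M$. This is harmless: $MU$ is a supersolution, so the solution with initial function $u_0$ lies between $U$ and $MU$. For $t>0$ we have $0<U\le1$, and we set
$$
Y=-\ln U\ge0,\qquad\rho=1+Y/t.
$$
Since $0\le U(1-U)\le U$,
\begin{equation}\label{heat}
G_\sigma*U(t,\cdot)\le U(t+\sigma,\cdot)\le e^\sigma G_\sigma*U(t,\cdot).
\end{equation}

Our barriers are not smooth. We say that a continuous function satisfies a subsolution (resp.\ supersolution) inequality at a point if some $C^{1,2}$ function touches it locally from below (resp.\ above) there and satisfies the inequality at that point. We use the maximum principle in the following form. Let $F$ be continuous and bounded above on $[t_1,t_2]\times\R^N$, with $F(t_1,\cdot)\le0$. If $F_t\le\Delta F+C|\nabla F|+CF$ at each point where $F>0$, then $F\le0$. Indeed, for $\delta>0$ the function $e^{-Ct}F-\delta\big(\sqrt{1+|x|^2}+(N+C+1)t\big)$ cannot have a positive maximum.

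The first two lemmas also hold on the maximal interval of a solution not yet known to be global. A direct computation shows that $\zeta=\ln u-v/2$ satisfies
\begin{equation}\label{zeta}
\zeta_t=\Delta\zeta+|\nabla\zeta|^2+1-W,\qquad W=u+\ep u^2+\tfrac14|\nabla v|^2+\tfrac12(v_t+\Delta v).
\end{equation}

\begin{lem}\label{short}
There is $t_0=t_0(\gamma,M)\in(0,1/8]$ such that $u\le2M$ and $u\asymp G_t*u_0\asymp U$ for $0<t\le8t_0$.
\end{lem}

\begin{proof}
We have $u_t\le\Delta u-\nabla v\cdot\nabla u+u+\gamma u^2$, so comparison with an ODE gives $t_0$ and the first bound. On this time interval $v$, $\nabla v$, $\Delta v$ and
$$
v_t=\Delta v-\nabla K*(u\nabla v)+K*(u-u^2-\ep u^3)
$$
are bounded. Thus $|W|\le C$, and $e^\zeta\asymp u$ solves $(e^\zeta)_t=\Delta e^\zeta+(1-W)e^\zeta$. The comparison principle and \eqref{heat} give the rest.
\end{proof}

\begin{lem}\label{Lp}
Let $p\ge1$ and $(p-1)\gamma<p$. If $\beta\in(0,\alpha]$ is small enough and $\phi(x)=e^{-\beta\sqrt{1+|x|^2}}$, then $\phi*u^p\le C$ and
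\begin{equation}\label{Lp1}
\partial_t(\phi*u^p)+\phi*\big(p(p-1)u^{p-2}|\nabla u|^2+cu^{p+1}+\ep u^{p+2}\big)\le(p+1)\,\phi*u^p.
\end{equation}
Here the constants may also depend on $p$ and $\beta$.
\end{lem}

\begin{proof}
We have $|\nabla\phi|\le\beta\phi$ and $\Delta\phi\le\phi$. By \eqref{K}, $(K+|\nabla K|)*\phi\le C\phi$ uniformly in $\beta\le\alpha$. Test \eqref{eq} with $pu^{p-1}\varphi$, where $\varphi$ is a translate of $\phi$. The chemotaxis term contributes
$$
\int u^p\nabla\varphi\cdot\nabla v-(p-1)\int\varphi u^p\Delta v\le\big(C\beta+(p-1)\gamma\big)\int\varphi u^{p+1},
$$
because $u(y)^pu(y')\le u(y)^{p+1}+u(y')^{p+1}$. For small $\beta$ this is absorbed by the damping term $-p\int\varphi u^{p+1}$, which proves \eqref{Lp1}. H\"older's inequality gives $\phi*u^{p+1}\ge c(\phi*u^p)^{1+1/p}$, and hence $\phi*u^p\le C$.
\end{proof}

We now fix $\beta$ and $\phi$ corresponding to $p=1$, and set $m=\phi*u$. Note that $\phi*v\le Cm$ and $\phi*|\nabla v|^2\le C\phi*u^2$. Therefore
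\begin{equation}\label{m1}
\sup_{t\le\sigma\le t+1}m(\sigma,x)+\int_t^{t+1}\phi*(u^2+v+|\nabla v|^2)(\sigma,x)\,d\sigma\le Cm(t,x)\le C.
\end{equation}
Also $c[u]\le m\le C\phi*[u]$. In particular $[u]\le C$, and
\begin{equation}\label{m2}
m(t,x)\le C\sup_{B_R(x)}[u](t,\cdot)+Ce^{-\beta R/2}\qquad\forall\,R>0.
\end{equation}

The next lemma exploits the attractive sign of the interaction.

\begin{lem}\label{sym}
Let $0<R\le\sqrt s$ and $\int_{|z|\le R}|z||\nabla K|\,dz\le2s$. Put $k_R=|\nabla K|\mathbf 1_{\{|z|>R\}}$ and $\tilde k_R=|z|k_R$. Then
$$
G_s*(u_t-\Delta u)\le G_s*u-\tfrac12G_s*u^2+E,
$$
where
$$
E=\min\Big\{|\nabla G_s|*\big(u\,(k_R*u)\big),\ \frac1{4s}G_s*\big(u\,(\tilde k_R*u)\big)\Big\}.
$$
\end{lem}

\begin{proof}
By translation, it suffices to consider $x=0$. The chemotaxis term is
$$
\iint\nabla G_s(y)\cdot\nabla K(y-y')\,u(y)u(y')\,dy\,dy'.
$$
Let $r=|y-y'|$ and $e=(y-y')/r$, so that $\nabla K(y-y')=-|\nabla K(y-y')|e$. Split the integral into the regions $r\le R$ and $r>R$. The second part is at most the first expression in $E$. In either region we may exchange $y$ and $y'$, and so replace the integrand by
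$$
\frac{|\nabla K(y-y')|}{4s}\,B\,u(y)u(y'),\qquad B=\big(yG_s(y)-y'G_s(y')\big)\cdot e.
$$
Put $\theta=(|y|^2-|y'|^2)/8s$. Then $y\cdot e=4s\theta/r+r/2$ and $y'\cdot e=4s\theta/r-r/2$, so
$$
B=r\sqrt{G_s(y)G_s(y')}\,\Big(\cosh\theta-\frac{8s}{r^2}\,\theta\sinh\theta\Big).
$$
Dropping the negative term gives $B\le\frac r2(G_s(y)+G_s(y'))$. This bounds the part $r>R$ by the second expression in $E$. For $r\le R$, we use $\cosh\theta-\theta\sinh\theta\le1$ to get
$$
B\,u(y)u(y')\le\frac r2\big(G_s(y)u(y)^2+G_s(y')u(y')^2\big).
$$
Hence the part $r\le R$ is at most $\frac12\int G_su^2$.
\end{proof}

\begin{lem}\label{reg}
There is $\delta_1>0$ such that, if $t\ge t_0$ and $m(t-t_0,x)\le\delta_1$, then $u(t,x)\le Cm(t-t_0,x)$.
\end{lem}

\begin{proof}
We argue by induction on scales, as is customary in partial regularity theory. Let $x=0$, $\delta=m(t-t_0,0)\le1$ and $r_0=\sqrt{t_0}$. By \eqref{m1} and $|\nabla\phi|\le\phi$,
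\begin{equation}\label{reg1}
m(\sigma,y)\le C\delta e^{|y|}\qquad\text{for }t-t_0\le\sigma\le t.
\end{equation}
For $0<r\le r_0$, let $A(r)$ be the least number such that
$$
\int_{B_l(y)}u(\sigma,\cdot)\le A(r)\,l^Ne^{|y|/l}\qquad\forall\,l\in[r,r_0],\ y\in\R^N,\ \sigma\in[t-l^2,t].
$$
Then $A$ is nonincreasing, and $A(r_0/2)\le C\delta$ by \eqref{reg1}.

Let $r\le r_0/2$, $t'\in[t-r^2,t]$ and $r^2\le s\le t_0/4$. Put $l=2\sqrt s\in[2r,r_0]$ and $\sigma=t'+r^2-s\in[t-s,t]$. By \eqref{K}, Lemma \ref{sym} applies with $R=c_*\sqrt s$ for a fixed small $c_*$. To estimate $k_R*u$, split the kernel into three parts:
\begin{itemize}
\item on $|z|\le l$, we have $k_R\le Cl^{1-N}$;
\item on the shells $2^{j-1}l<|z|\le2^jl$ with $2^jl\le r_0$, we have $k_R\le C(2^jl)^{1-N}$;
\item on the remainder, $|z|>r_0/2$ and $k_R\le C\phi$.
\end{itemize}
Summing, we obtain $(k_R*u)(\sigma,y)\le C(A(2r)+\delta)e^{|y|/l}$. Next, $|\nabla G_s(z)|\le Cl^{-N-1}e^{-3|z|/l}$. Covering $\R^N$ by balls of radius $l$ with bounded overlap, and using $2/l\le1/r$, we get
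$$
E(\sigma,y)\le Cs^{-1/2}A(2r)\big(A(2r)+\delta\big)e^{|y|/r}.
$$
The function $F(s)=\big(G_s*u(t'+r^2-s,\cdot)\big)(y)$ satisfies $-F'\le F+E$ by Lemma \ref{sym}, and $F(t_0/4)\le C\delta e^{|y|}$ by \eqref{reg1}. Therefore
$$
r^{-N}\int_{B_r(y)}u(t',\cdot)\le CF(r^2)\le C\big(\delta+A(2r)^2\big)e^{|y|/r}.
$$
Since $A$ is monotone, there is $C_1$ with $A(r_0)\le C_1\delta$ and $A(r)\le C_1(\delta+A(2r)^2)$ for all $r\le r_0/2$. If $4C_1^2\delta\le1$, induction gives $A(2^{-j}r_0)\le2C_1\delta$ for all $j$. Letting $j\to\infty$ proves the lemma.
\end{proof}

Fix a smooth, radially nonincreasing function $\psi$, positive in $B_1(0)$ and zero outside, with $\int\psi^2=1$. Let $J=\psi^2*\ln u$.

\begin{lem}\label{nash}
\begin{itemize}
\item[(i)] $J(t,x)\ge J(\sigma,x)-C$ whenever $0<\sigma\le t\le\sigma+1$.
\item[(ii)] For every $\delta>0$ there is $C_\delta$ such that, if $t\ge4t_0$ and $m(t-t_0,x)\ge\delta$, then $J(\sigma,x)\ge-C_\delta$ for $t-t_0\le\sigma\le t$.
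\end{itemize}
\end{lem}

\begin{proof}
Let $x=0$, $\psi_R=R^{-N/2}\psi(\cdot/R)$ and $J_R=\int\psi_R^2\ln u$. Test \eqref{eq} with $\psi_R^2/u$, and use $\Delta v\le\nu v$ and Young's inequality. This gives
\begin{equation}\label{J}
\begin{aligned}
J_R'&\ge\frac12\int\psi_R^2|\nabla\ln u|^2-F_R,\\
F_R&=4\int|\nabla\psi_R|^2+\int\psi_R^2\big(|\nabla v|^2+\nu v+u+u^2\big).
\end{aligned}
\end{equation}
By \eqref{m1}, the integral of $F_R$ over any unit time interval is at most $C_R$. Taking $R=1$ proves (i).

For (ii), \eqref{m1} gives $m(\sigma,0)\ge c\delta$ on $I=[t-2t_0,t-t_0]$. Since $[u]\le C$, there is $R=R(\delta)\ge2$ such that $\int_{B_{R/2}}u\ge c\delta$ on $I$. By \eqref{m1} again, $\int_{B_{R/2}}u^2\le C_\delta$ for all times in a set $S\subset I$ with $|S|\ge t_0/2$. At these times the Cauchy-Schwarz inequality shows that $u\ge c_\delta$ on a subset of $B_{R/2}$ of measure at least $c_\delta$. The weighted Poincar\'e inequality \cite[Lemma 3]{Mo},
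$$
\int\psi_R^2(\ln u-J_R)^2\le C_R\int\psi_R^2|\nabla\ln u|^2,
$$
then gives $\int\psi_R^2|\nabla\ln u|^2\ge2c_\delta'(\ln c_\delta-J_R)_+^2$ on $S$. By \eqref{J}, the function
$$
P(\sigma)=\Big(\ln c_\delta-J_R(\sigma)-\int_{t-2t_0}^\sigma F_R\Big)_+
$$
is nonincreasing and satisfies $P'\le-c_\delta'P^2$ a.e.\ on $S$. Hence $P(t-t_0)\le2/(c_\delta't_0)$, and $J_R\ge-C_\delta$ on $[t-t_0,t]$. Finally, $u-\ln u\ge0$ and $\psi^2\le C_R\psi_R^2$, so $-J\le C_R\int\psi_R^2(u-\ln u)\le C_\delta$ on this interval.
\end{proof}

The last two lemmas concern only the Fisher-KPP equation. Put
$$
\A=\Delta-2\nabla Y\cdot\nabla-\partial_t,\qquad\xi=|\nabla Y|^2-1.
$$
From $Y_t=\Delta Y-|\nabla Y|^2-1+U$ we obtain
\begin{equation}\label{A}
\A Y=-\xi-U,\qquad\A\xi=2|D^2Y|^2+2U|\nabla Y|^2\ge0.
\end{equation}
Moreover, for every smooth $h$,
\begin{equation}\label{Uh}
(Uh)_t-\Delta(Uh)=(1-U)Uh-U\A h.
\end{equation}

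\begin{lem}\label{grad}
For $t>0$ we have $|\nabla Y|^2\le\rho$ and
\begin{equation}\label{Y1}
Y(t,y)\ge Y(t,x)-\sqrt{\rho(t,x)}\,|x-y|.
\end{equation}
If $t,t'\ge t_0$ and $|t-t'|+|x-y|\le L$, then
\begin{equation}\label{Y2}
|Y(t',y)-Y(t,x)|\le C_L\rho(t,x),\qquad C_L^{-1}\le\frac{1+Y(t',y)}{1+Y(t,x)}\le C_L.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{A}, $\A(t\xi-Y)=t\A\xi+U\ge0$. If $U(0,\cdot)$ is smooth with bounded derivatives and positive infimum, the maximum principle gives $t\xi\le Y$, that is, $|\nabla Y|^2\le\rho$. The general case follows by approximation.

Consequently $|\nabla\sqrt\rho|\le1/(2t)$. This gives \eqref{Y1}, and also
$$
Y(t,y)\le Y(t,x)+\sqrt{\rho(t,x)}\,|x-y|+|x-y|^2/4t.
$$
Let $t\ge t_0$ and $0<\sigma\le t_0/4$, and insert these two bounds into \eqref{heat}. On its right side we use $\sqrt\rho\,|z|\le|z|^2/8\sigma+2\sigma\rho$, and on its left side Jensen's inequality. We find
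$$
Y(t,x)-2\sigma\rho(t,x)-C\le Y(t+\sigma,x)\le Y(t,x)+C\rho(t,x).
$$
Since $2\sigma\rho\le1+Y/2$, it follows that $\rho(t+\sigma,x)\asymp\rho(t,x)$. Also $\rho(t,y)\le C_L\rho(t,x)$ for $|x-y|\le L$. A bounded number of such steps gives the first part of \eqref{Y2}. The second follows from $\rho\le C(1+Y)$ and symmetry.
\end{proof}

We now show that $U$ can be altered by a bounded factor so as to absorb errors that are much larger than $U^2$ where $U$ is small.

\begin{lem}\label{barrier}
There are $\ep_0=\ep_0(t_0)>0$ and continuous functions $U^\pm$ on $[t_0,\infty)\times\R^N$ with $\frac12U\le U^-\le U\le U^+\le2U$ such that, with $\omega=\ep_0(1+Y)^{-7/2}$,
$$
U^+_t\ge\Delta U^++(1+\omega-2U)U^+,\qquad U^-_t\le\Delta U^-+(1-\omega)U^-.
$$
\end{lem}

\begin{proof}
{\bf Step 1.} We construct a function $H_1$ with a good lower bound for $\A H_1$. Let $Z=Y+Z_0$ and
$$
f_1(Z)=2Z^{-1}-Z^{-3/2},\qquad f_2(Z)=Z^{-1}-2Z^{-3/2},\qquad g_i=f_i''-f_i'.
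$$
As $Z\to\infty$, $g_1=2Z^{-2}-\frac32Z^{-5/2}+O(Z^{-3})$ and $g_2=Z^{-2}-3Z^{-5/2}+O(Z^{-3})$. Hence
$$
f_1''-g_1f_1=\tfrac54Z^{-7/2}+O(Z^{-4}),\qquad f_2''-g_2f_1=-\tfrac12Z^{-7/2}+O(Z^{-4}).
$$
Choose an absolute constant $Z_0\ge1$ so that, for $Z\ge Z_0$, the first of these expressions is nonnegative, the second is at most $-\frac14Z^{-7/2}$, and
$$
0\le f_i\le1,\qquad-1\le f_i'\le0,\qquad0\le g_2\le g_1.
$$
Put $D=\xi+f_1(Z)$. By \eqref{A},
$$
\A f_i(Z)=g_i\xi+f_i''-Uf_i'=g_iD+(f_i''-g_if_1)-Uf_i'.
$$
Therefore
$$
\A D\ge g_1D,\qquad\A(-f_2)\ge-g_2D+\tfrac14Z^{-7/2}-U.
$$
Let $H_1=\max\{D-f_2,\,-f_2\}$. We touch $H_1$ from below by $D-f_2$ at points where $D\ge0$, and by $-f_2$ at points where $D<0$. In both cases
\begin{equation}\label{H1}
\A H_1\ge\tfrac14Z^{-7/2}-U.
\end{equation}
Since $\xi\le\rho-1$, we also have $-1\le H_1\le\rho$.

\smallskip
{\bf Step 2.} We modify $H_1$ to make it bounded. By Lemma \ref{grad},
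$$
\A\rho=\frac{Y/t-\xi-U}{t}\ge-\frac U{t_0},\qquad|\nabla\rho|^2\le\frac\rho{t^2}.
$$
So $H_2=12-28/\rho$ satisfies $\A H_2\ge-28U/t_0-56/t^2$. Note that $H_2<H_1$ where $\rho\le2$, and $H_2>H_1$ where $\rho=4$. Thus
$$
H=\frac{57}t+\begin{cases}\max\{H_1,H_2\},&\rho\le4,\\ H_2,&\rho\ge4,\end{cases}
$$
is continuous, and $|H|\le69/t_0$. At a point where $H=57/t+H_2$, this smooth function touches $H$ from below. There $\rho>2$, so $Z\ge t$ and $Z^{-7/2}\le t^{-2}$. At any other point, $\rho<4$ and we use \eqref{H1}. As $\A(1/t)=1/t^2$, in all cases
$$
\A H\ge\tfrac14Z^{-7/2}-28U/t_0.
$$

\smallskip
{\bf Step 3.} Let $h=\frac32-\frac{t_0}{138}H$, so that $1\le h\le2$. For small $\ep_0$, each point admits a smooth function $\tilde h$ touching $h$ from above with
$$
-\A\tilde h\ge2\omega-U\ge(\omega-U)\tilde h
$$
at that point. There we also have $\A(1/\tilde h)\ge-\tilde h^{-2}\A\tilde h\ge(\omega-U)/\tilde h$. By \eqref{Uh}, the functions $U^+=Uh$ and $U^-=U/h$ have the required properties.
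\end{proof}

\section{Comparison with the Fisher-KPP solution}

In this section we first bound the local mass of $u$ from above and below, with a shift in time. We then remove the shift and prove Theorems \ref{T1} and \ref{T2}.

\begin{prop}\label{upper}
There is a constant $\tau>0$ such that $[u](t,x)\le CU(t+\tau,x)$ for $t\ge0$. Moreover,
\begin{equation}\label{mY}
m(t,x)\le C(1+Y(t,x))^{-4}\qquad\text{for }t\ge t_0.
\end{equation}
\end{prop}

\begin{proof}
Let $s\ge1$ be large, $\tau=512s$ and $w=G_s*u$. In this proof $U,U^+,Y,\rho,\omega$ are evaluated at time $t+\tau$, and constants are independent of $s$ until $s$ is fixed.

\smallskip
{\bf Step 1.} We apply Lemma \ref{sym} with $R=\sqrt s$. By \eqref{K}, $\tilde k_R\le Ce^{-\alpha\sqrt s/2}\phi$. Since $G_s*u^2\ge w^2$,
\begin{equation}\label{w1}
w_t\le\Delta w+w-\tfrac12w^2+Ce^{-\alpha\sqrt s/2}\,G_s*(um).
\end{equation}
As $m\le C$, this implies $w_t\le\Delta w+C_0w$ for some $C_0$. Put $\Lambda=6\cdot512^{N/2}M$. From $G_s\le512^{N/2}G_\tau$ and \eqref{heat}, we get $w\le\Lambda U$ at $t=0$.

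\smallskip
{\bf Step 2.} We claim that, at any time at which $w\le4\Lambda U$ on $\R^N$,
\begin{equation}\label{w2}
G_s*(um)\le Cs^{4+N/2}(1+Y)^{-4}w+CU^2.
\end{equation}
Fix $x$, and write $Y$ for $Y(t+\tau,x)$. If $Y\le\tau$, the claim follows from $m\le C$. Suppose that $Y>\tau$, and let $L=4\sqrt{sY}$. Then $\rho\le2Y/\tau$ at $x$, so \eqref{Y1} gives $U\le e^{-Y/2}$ on $B_{2L}(x)$. On this ball, $[u]\le Cs^{N/2}w\le Cs^{N/2}e^{-Y/2}$. By \eqref{m2},
\begin{equation}\label{w3}
m\le Cs^{N/2}e^{-Y/2}+Ce^{-\beta L/2}\le Cs^{N/2}(1+Y)^{-4}\qquad\text{on }B_L(x).
\end{equation}
This bounds the contribution of $B_L(x)$ to $G_s*(um)(x)$ by the first term in \eqref{w2}. The complement contributes at most
$$
Ce^{-L^2/8s}(G_{2s}*u)(x)\le Ce^{-2Y},
$$
because $G_{2s}*u\le CG_{4s}*[u]\le C$. This proves the claim.

\smallskip
{\bf Step 3.} Fix $s$ so large that, whenever \eqref{w2} holds, the last term in \eqref{w1} is at most $\omega w+U^2$. Suppose that $w\le\Lambda U^+$ at some time $t_1$, and let $I=[t_1,t_1+(\ln2)/C_0]$. By $w_t\le\Delta w+C_0w$ and \eqref{heat}, we have $w\le4\Lambda U$ on $I$. Using Step 2 and $-\frac12w^2\le-3Uw+\frac92U^2$, we obtain
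$$
w_t\le\Delta w+(1+\omega-3U)w+6U^2\qquad\text{on }I\times\R^N.
$$
By Lemma \ref{barrier} and $\Lambda\ge6$, the function $\Lambda U^+$ satisfies the reverse inequality. Hence $w\le\Lambda U^+$ on $I$. By induction from $t_1=0$, this holds for all $t\ge0$.

The first assertion follows from $[u]\le Cs^{N/2}w$. Moreover, \eqref{w3} and $m\le C$ now give $m(t,x)\le C(1+Y(t+\tau,x))^{-4}$ for all $t$. With \eqref{Y2}, this proves \eqref{mY}.
\end{proof}

\begin{prop}\label{lower}
We have $[u](t,x)\ge cU(t-2t_0,x)$ for $t\ge4t_0$.
\end{prop}

\begin{proof}
Choose $0\le\eta_0\in C_c^\infty(0,t_0)$ with integral one, and put $\eta(t,x)=\eta_0(t)\psi^2(x)$. Let $\star$ denote convolution in space and time, and define
$$
\tilde w=\exp(\eta\star\zeta),\qquad t\ge4t_0.
$$
By \eqref{zeta} and $\eta\star|\nabla\zeta|^2\ge|\nabla(\eta\star\zeta)|^2$,
$$
\tilde w_t\ge\Delta\tilde w+(1-\eta\star W)\tilde w.
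$$
In $\eta\star(v_t+\Delta v)$ we move the derivatives onto $\eta$. Then \eqref{m1}, \eqref{mY} and \eqref{Y2} give
$$
(\eta\star W)(t,x)\le C_2m(t-t_0,x)\le C_3(1+Y)^{-4}.
$$
Here and below, $Y$, $\omega$ and $U^-$ are evaluated at $(t-2t_0,x)$. Since $4>7/2$, there is $\delta>0$ such that $\min\{C_2\delta,C_3(1+Y)^{-4}\}\le\omega$ for all values of $Y$.

Since $0\le\eta\star v\le C$, the function $\ln\tilde w(t,x)$ differs from $\int\eta_0(\sigma)J(t-\sigma,x)\,d\sigma$ by at most a constant. By Lemma \ref{nash}(ii), there is thus $c_1>0$ such that $\tilde w(t,x)<c_1$ implies $m(t-t_0,x)<\delta$. Consequently,
$$
\tilde w_t\ge\Delta\tilde w+(1-\omega)\tilde w\qquad\text{wherever }\tilde w<c_1.
$$

For $3t_0\le\sigma\le4t_0$ and $|y-x|\le1$, Lemma \ref{short} gives
$$
u(\sigma,y)\ge c\,(G_\sigma*u_0)(y)\ge c\,(G_{2t_0}*u_0)(x)\ge c\,U(2t_0,x).
$$
So $\tilde w\ge c_2U^-$ at $t=4t_0$, for some $c_2\in(0,c_1]$. At points where $c_2U^--\tilde w>0$ we have $\tilde w<c_1$. Lemma \ref{barrier} and the maximum principle therefore give $\tilde w\ge c_2U^-$ for all $t\ge4t_0$. Finally, $\tilde w\le Ce^J\le C[u]$ by Lemma \ref{nash}(i) and Jensen's inequality.
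\end{proof}

\begin{prop}\label{point}
There is a constant $Y_*$ such that $u\asymp U$ on $\{Y\ge Y_*\}$. Moreover, $[u]\asymp[U]$ for all $t>0$ and $x\in\R^N$.
\end{prop}

\begin{proof}
For $t\le8t_0$ this is contained in Lemma \ref{short}.

\smallskip
{\bf Step 1.} By Lemma \ref{reg}, \eqref{mY} and \eqref{Y2}, there is $Y_1$ such that $u(t,\cdot)\le C(1+Y(t,x))^{-4}$ on $B_1(x)$ whenever $t\ge2t_0$ and $Y(t,x)\ge Y_1$. The kernel $K+|\nabla K|$ is integrable, and it is at most $C\phi$ outside $B_1(0)$. Hence, at such points,
$$
u+v+|\nabla v|+|\Delta v|\le C(1+Y)^{-4}.
$$
Consider the linear operator
$$
\mathcal P=\partial_t-\Delta+\nabla v\cdot\nabla-(1-u-\ep u^2-\Delta v),
$$
for which $\mathcal Pu=0$. On $\{t\ge2t_0,\ Y\ge Y_1\}$ its coefficients are bounded by a constant. There, by Lemma \ref{grad},
\begin{equation}\label{PU}
|\mathcal PU|=U\,\big|u+\ep u^2+\Delta v-U-\nabla v\cdot\nabla Y\big|\le C_4(1+Y)^{-3}U.
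\end{equation}

\smallskip
{\bf Step 2.} Using \eqref{Y2}, choose $Y_*\ge Y_1$ so that $Y\ge Y_1$ on $[t-2t_0,t]\times B_2(x)$ whenever $t\ge8t_0$ and $Y(t,x)\ge Y_*$. On this cylinder we apply the parabolic Harnack inequality and the local $L^1$-$L^\infty$ bound for nonnegative solutions of equations with bounded coefficients \cite{AS,Mo}. They give
\begin{equation}\label{har}
c\,[u](t-t_0,x)\le u(t,x)\le C\sup_{t-t_0\le\sigma\le t}[u](\sigma,x).
\end{equation}
If also $Y(t,x)\le Y_*+t$, then $\rho(t,x)\le C$. By \eqref{Y2}, a bounded shift in time then changes $U$ by a bounded factor. So Propositions \ref{upper} and \ref{lower} yield $u(t,x)\asymp U(t,x)$.

\smallskip
{\bf Step 3.} It remains to consider $\Omega=\{t>8t_0,\ Y>Y_*+t\}$. We have shown that $u\asymp U$ on $\partial\Omega$. The function
$$
\Gamma(t)=\exp\Big(C_4\int_0^t(1+\sigma)^{-3}\,d\sigma\Big)
$$
is bounded, and \eqref{PU} gives $\mathcal P(\Gamma U)\ge0\ge\mathcal P(U/\Gamma)$ in $\Omega$. Apply the maximum principle to $(u-C\Gamma U)_+$ and $(cU/\Gamma-u)_+$, extended by zero outside $\Omega$. We conclude that $u\asymp U$ in $\Omega$.

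Finally, let $t\ge8t_0$. If $Y(t,\cdot)\ge Y_*$ on $B_1(x)$, then $[u]\asymp[U]$ at $(t,x)$ by integration. Otherwise \eqref{Y2} gives $[U](t,x)\asymp1$ and $U(t-2t_0,x)\ge c$. Then $[u](t,x)\asymp1$ by Proposition \ref{lower} and $[u]\le C$.
\end{proof}

The case $u_0\equiv0$ of the main theorems is trivial, and we continue to work in the rescaled variables.

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Take $\ep=0$. By Lemma \ref{short} and Proposition \ref{point}, only points with $t\ge8t_0$ and $Y\le Y_*$ remain. There $u\le M\le CU$. Since $u\le M$, the coefficients of $\mathcal P$ are bounded everywhere, so \eqref{har} holds at these points too. Proposition \ref{lower} and \eqref{Y2} then give $u\ge c\ge cU$.

(2) We show that $u\le C$ on $[0,T_{\max})$. The argument is of a standard type (compare \cite{HSZ,TW}). As $(N-2)\gamma<N$, there is $p>\max\{1,N/2\}$ with $(p-1)\gamma<p$. By Lemma \ref{Lp}, $[u^p]\le C$. By \eqref{K} and Young's convolution inequality, $[|\nabla v|^q]\le C$ for some $q>N$. For $0<\sigma\le1$ and $t+\sigma<T_{\max}$, Duhamel's formula gives
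$$
\|u(t+\sigma)\|_\infty\le C\sigma^{-\frac N{2p}}+C\int_0^\sigma(\sigma-\sigma')^{-\frac12-\frac N{2q}}\|u(t+\sigma')\|_\infty\,d\sigma'.
$$
Both singularities are integrable. The singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} therefore yields $\|u(t+\sigma)\|_\infty\le C\sigma^{-N/2p}$. Taking $\sigma=t_0$ and using Lemma \ref{short}, we get $u\le C$. Hence $T_{\max}=\infty$, and (1) applies with this bound in place of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\ep>0$, the contraction argument of \cite{SS} gives a local solution $u_\ep$ of \eqref{eq}. It is global, by the maximum principle applied to
$$
u_t\le\Delta u-\nabla v\cdot\nabla u+u+\gamma u^2-\ep u^3.
$$
By continuous dependence on $\ep$ in Duhamel's formula, $u_\ep$ tends to the classical solution uniformly on $[0,T]\times\R^N$ for each $T<T_{\max}$.

Choose $p\in(1,2]$ with $(p-1)\gamma<p$. By Lemma \ref{Lp}, the integrals of
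$$
u_\ep^{p+1},\qquad u_\ep^{p-2}|\nabla u_\ep|^2,\qquad\ep u_\ep^{p+2}
$$
over $(0,T)\times B_1(x)$ are bounded independently of $\ep$ and $x$, for each $T<\infty$. By H\"older's inequality, $\nabla u_\ep$ is locally bounded in $L^{4/3}$. By the equation, $\partial_tu_\ep$ is locally bounded in $L^1_t(W^{-1,1}_x)$. The Aubin-Lions lemma \cite{Si} gives a sequence $\ep\to0$ along which $u_\ep\to u$ in $L^1_{\rm loc}([0,\infty)\times\R^N)$, and $u_\ep(t,\cdot)\to u(t,\cdot)$ in $L^1_{\rm loc}(\R^N)$ for a.e.\ $t$.

Since $p+1>2$, the convergence also holds in $L^2_{\rm loc}$. By \eqref{K} and the uniformity in $x$, $\nabla v_\ep\to\nabla K*u$ in $L^2_{\rm loc}$. Since $p+2>3$, $\ep u_\ep^3\to0$ in $L^1_{\rm loc}$. Thus $u$ is a global weak solution. The constants in Proposition \ref{point} do not depend on $\ep$, so both of its conclusions pass to the limit. In the original variables, they are (1) and (2) with $\delta=\frac abe^{-Y_*}$.
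\end{proof}

\section{Spreading speeds and front locations}

In this section we return to the original variables, and $U$ is again the solution of \eqref{KPP} with initial function $u_0$. We recall that $AU$ is a supersolution of \eqref{KPP} for every $A\ge1$. Hence two solutions of \eqref{KPP} that initially differ by at most a factor $A$ do so at all times.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) This is immediate from \eqref{main}.

(2) By \eqref{main} and the observation above, it suffices to prove the assertions for $U$ when $u_0\le a/b$. By \cite{Br} for $N=1$ and \cite{Du,Ga} for $N\ge2$, for each $\theta\in(0,a/b)$ there is $L_\theta$ such that, for all large $t$,
$$
U(t,x)\ge\theta\ \text{ if }|x|\le r(t)-L_\theta,\qquad U(t,x)\le\theta\ \text{ if }|x|\ge r(t)+L_\theta.
$$
The second inequality gives the second assertion. The first, together with \eqref{Y2}, gives the first assertion.

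(3) Equation \eqref{KPP} has a decreasing traveling wave $\Phi(x-c_\kappa t)$ with $\Phi(-\infty)=a/b$ and $e^{\kappa x}\Phi(x)\to1$ as $x\to\infty$. Thus $\Phi(x)$ is comparable to $\min\{1,e^{-\kappa x}\}$, and hence to $u_0(x)$. It follows that $U(t,x)$ is comparable to $\Phi(x-c_\kappa t)$ for all $t\ge0$, and \eqref{main} completes the proof.
\end{proof}

\end{document}
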